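\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of spectral inequalities]
{A short proof of spectral inequalities for Schr\"odinger operators on measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zhu's spectral inequality for Schr\"odinger operators with potentials of polynomial growth and measurable sensor sets of decaying density. The hypotheses and the exponent are those of the original theorem. The proof does not use the Logunov--Malinnikova theorem, or any other known result on unique continuation. Its ingredients are one monotonicity formula, a reflection and a density increment. The same argument gives the spectral inequality for bounded potentials on thick sets.
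\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spectral inequalities for the operator $H=-\triangle+V(x)$ in $\R^n$, $n\geq1$, where $V$ need not be analytic and the sensor set need not have interior points. The model result is due to Lebeau and Robbiano \cite{LR} and Jerison and Lebeau \cite{JL}. If $\phi$ is a sum of Laplace eigenfunctions with eigenvalues at most $\lambda$ on a compact connected manifold $\mathcal M$, and $\Omega$ is a nonempty open subset, then
\begin{align*}
\|\phi\|_{L^2(\mathcal M)}\leq C_\Omega e^{C_\Omega\sqrt\lambda}\|\phi\|_{L^2(\Omega)}.
\end{align*}
Such estimates lead to the null controllability of the heat equation from $\Omega$.

In the whole space one asks for a similar bound on the range of the spectral projection $P_\lambda(H)=\chi_{(-\infty,\lambda]}(H)$. Write $\Lambda_1(j)=j+(-\frac12,\frac12)^n$, and let $\mathcal B_r(x)$ be the ball in $\R^n$ with center $x$ and radius $r$. We consider measurable sensor sets $\Omega$ with
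\begin{align}
|\Omega\cap\Lambda_1(j)|\geq\delta^{1+|j|^\sigma}\quad\text{for all } j\in\mathbb Z^n.
\label{sensor}
\end{align}
For the harmonic oscillator and for other even powers of $|x|$, these sets were treated in \cite{DSV1} and \cite{AS} through the analyticity of the eigenfunctions. General potentials of polynomial growth were treated in \cite{DSV} and \cite{ZZ} by Carleman estimates, provided that $\Omega$ contains a ball in every cube. Zhu \cite{Zhu} handled measurable sets and non-analytic potentials together, under the following hypothesis.

\medskip
\textbf{Assumption (A)}: The function $V\in L^\infty_{\rm loc}(\R^n)$ is real valued, and is locally Lipschitz outside a ball $\mathcal B_R(0)$. For some positive constants $c_1,c_2,C^0$ and $\beta_1\leq\beta_2$,
\begin{align*}
V(x)\geq c_1|x|^{\beta_1}-C^0,\qquad |V(x)|+|\nabla V(x)|\leq c_2(1+|x|)^{\beta_2}
\end{align*}
in $\R^n$, where the gradient term is present only outside $\mathcal B_R(0)$.
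\medskip

Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1]{Zhu}. The restriction $\sigma<1$ made there is not needed.

\begin{theorem}
Let $V$ satisfy Assumption (A), and let $\Omega$ satisfy \eqref{sensor} with $\sigma\geq0$ and $0<\delta<\frac12$. There is a constant $C_A=C_A(n,\sigma,\beta_1,\beta_2,c_1,c_2,C^0,R)$ such that
\begin{align}
\|\phi\|_{L^2(\R^n)}\leq\Big(\frac1\delta\Big)^{C_A\lambda^{\frac{\sigma}{\beta_1}+\frac{\beta_2}{2\beta_1}}}\|\phi\|_{L^2(\Omega)}
\label{main}
\end{align}
for all $\lambda\geq1$ and all $\phi\in\Ran P_\lambda(H)$.
\label{th1}
\end{theorem}

The proof in \cite{Zhu} follows the strategy of Burq and Moyano \cite{BM}. It absorbs $V$ into the coefficients of a divergence form equation, by one construction in $\R^{n+3}$ away from the origin and another in $\R^{n+4}$ near it. It then applies the theorem of Logunov and Malinnikova \cite{LM18} on propagation of smallness for gradients. That theorem carries the main difficulty. It rests on Logunov's count of cubes with large doubling index \cite{Lo} and on estimates for critical sets \cite{CNV}.

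We use only textbook facts about the equation $\triangle v=Wv$, which are listed before Lemma \ref{lem-freq}. We add a single variable and work with
\begin{align*}
\Phi(\cdot,s)=\cosh\big(s\sqrt{H+4n\kappa^2}\,\big)\phi,\qquad\kappa\approx\lambda^{\frac{\beta_2}{2\beta_1}}.
\end{align*}
The proof has three steps.
\begin{itemize}
\item The shift $4n\kappa^2$ makes the frequency function of $\Phi$ monotone, with constants depending only on $n$. One computation covers both the large Lipschitz part of $V$ and the rough part near the origin (Lemma \ref{lem-freq}).
\item Since $\Phi$ is even in $s$, a reflection shows that its trace $\phi$ controls it. Consequently, when a cube is subdivided, the bound on the frequency is halved on the piece where $|\phi|$ is largest (Lemmas \ref{lem-trace} and \ref{lem-child}).
\item Either this piece keeps half of the density of the sensor set, or the density increases by a fixed factor on another piece. Following this alternative along one chain of cubes, we reach a point of the sensor set where $|\phi|$ is large (Lemma \ref{lem-remez}).
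\end{itemize}
The exponential decay of eigenfunctions is not needed either, because Chebyshev's inequality localizes $\phi$ well enough.

Several of these ideas are borrowed. The extension in an extra variable goes back to \cite{LR}, \cite{JL}, and the final summation over cubes is that of Kovrijkine \cite{Ko}. The frequency function is due to Almgren \cite{Al} and Garofalo and Lin \cite{GL}. For the role of the Lipschitz norm of the potential see \cite{Ku}, \cite{Ba}, \cite{Z16}, \cite{ZZ}, and for a lifting that gives the potential a sign see \cite{LTY}. Lemma \ref{lem-trace} is a case of stability for the Cauchy problem, which is reduced to a three-ball inequality in \cite{ARRV}. Lemma \ref{lem-child} is a variant of Logunov's hyperplane lemma \cite[Lemma 4.1]{Lo}. The plan of proving a Remez inequality by halving the doubling index on subcubes is that of Logunov and Malinnikova \cite{LM18}, \cite{LM19}, and is the closest earlier work. Our contribution is to notice that the shifted even extension makes each step of this plan elementary, and to replace their double induction on sublevel sets by a density increment.

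The argument also covers bounded potentials.

\medskip
\textbf{Assumption (B)}: The function $V$ is real valued and $\|V\|_{L^\infty(\R^n)}\leq C^0$.
\medskip

The next statement is \cite[Theorem 2]{Zhu}.

\begin{theorem}
Let $V$ satisfy Assumption (B), and let $|\Omega\cap\Lambda_1(j)|\geq\delta$ for all $j\in\mathbb Z^n$, where $0<\delta<\frac12$. There is a constant $C_B=C_B(n,C^0)$ such that
\begin{align*}
\|\phi\|_{L^2(\R^n)}\leq\Big(\frac1\delta\Big)^{C_B(1+\sqrt{|\lambda|})}\|\phi\|_{L^2(\Omega)}
\end{align*}
for all $\lambda\in\R$ and all $\phi\in\Ran P_\lambda(H)$.
\label{th2}
\end{theorem}

Theorem \ref{th1} is proved in Section 2 and Theorem \ref{th2} in Section 3. The letters $C$ and $c$ stand for positive constants depending only on $n$, while $C_A$ may depend on the parameters listed in Theorem \ref{th1}. Their values can change at each occurrence.

\begin{remark}
Le Balc'h and Martin \cite{LBM} independently obtained a spectral inequality for bounded potentials. Huang, Wang and Yu \cite{HWY} recently obtained one for the potentials $|\eta|^2|x|^{2\gamma}$, uniformly in $\eta$. Both papers rely on \cite{LM18}. Malinnikova and Zhu \cite{MZ} adapt the method of \cite{LM18} to singular potentials and sets of positive measure in the ambient space. They add a scale-dependent potential term to the doubling index, and the first condition in \eqref{Ncube} below serves the same purpose. For heat equations with bounded space-time potentials, Wang and Zhang \cite{WZ} also reduce a frequency on a cube that retains positive density. They use Gaussian weights and estimates for Hermite functions. Their exponent involves the power $\frac32$ of the logarithmic energy ratio, whereas Theorem \ref{th1} requires the first power.
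\end{remark}

\section{Proof of the spectral inequality for growing potentials}

Fix $\lambda\geq1$ and $\phi\in\Ran P_\lambda(H)$. Since $H$ commutes with complex conjugation, we may treat the real and imaginary parts separately and assume that $\phi$ is real. Assumption (A) enters only through the first lemma.

\begin{lemma}
There are a number $1\leq\kappa\leq C_A\lambda^{\frac{\beta_2}{2\beta_1}}$, a set $J\subset\{j\in\mathbb Z^n:|j|\leq C_A\lambda^{1/\beta_1}\}$ and a splitting $V=V_1+V_2$, with $V_1$ locally Lipschitz, such that
\begin{gather}
\lambda\leq\kappa^2,\qquad V\geq-\kappa^2\quad\text{in }\R^n,
\label{h1}\\
|V_1|+|\nabla V_1|\leq\kappa^2,\qquad 0\leq V_2\leq\kappa\quad\text{in }\mathcal B_{6\sqrt n}(j)\text{ for every } j\in J,
\label{h2}\\
\sum_{j\in J}\|\phi\|^2_{L^2(\Lambda_1(j))}\geq\frac12\|\phi\|^2_{L^2(\R^n)}.
\label{h3}
\end{gather}
\label{lem-loc}
\end{lemma}

\begin{proof}
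From $\int V\phi^2\leq\langle H\phi,\phi\rangle\leq\lambda\int\phi^2$ we get $c_1\int|x|^{\beta_1}\phi^2\leq(\lambda+C^0)\int\phi^2$. Hence the ball $\{c_1|x|^{\beta_1}\leq2(\lambda+C^0)\}$ carries at least half of $\int\phi^2$. Let $J$ consist of those $j$ for which $\Lambda_1(j)$ meets this ball. Then \eqref{h3} holds.

Put $\zeta(x)=\min\{1,(|x|-R-1)_+\}$ and $b=c_2(R+3)^{\beta_2}$, and set
\begin{align*}
V_1=\zeta V-b,\qquad V_2=(1-\zeta)V+b.
\end{align*}
Then $0\leq V_2\leq2b$ and $|V_1|+|\nabla V_1|\leq C_A(1+|x|)^{\beta_2}$. Since $\beta_2\geq\beta_1$ and $\lambda\geq1$, both \eqref{h1} and \eqref{h2} hold when $\kappa$ is a large multiple of $\lambda^{\frac{\beta_2}{2\beta_1}}$.
\end{proof}

We now lift $\phi$ to $\R^{n+1}$. By \eqref{h1}, we have $0\leq H+4n\kappa^2\leq5n\kappa^2$ on $\Ran P_\lambda(H)$. By the spectral theorem, the real function
\begin{align*}
\Phi(\cdot,s)=\cosh\big(s\sqrt{H+4n\kappa^2}\,\big)\phi
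\end{align*}
is smooth in $s$ with values in $L^2(\R^n)$, and
\begin{align}
\|\Phi(\cdot,s)\|_{L^2(\R^n)}\leq e^{\sqrt{5n}\,\kappa|s|}\|\phi\|_{L^2(\R^n)}.
\label{growth}
\end{align}
It is even in $s$, equals $\phi$ at $s=0$, and satisfies $\partial_s^2\Phi=(H+4n\kappa^2)\Phi$. Thus $\Phi$ solves
\begin{align}
\triangle v=Wv,\qquad W(x,s)=V(x)+4n\kappa^2,
\label{eq}
\end{align}
where $\triangle$ is from now on the Laplacian of $\R^{n+1}$.

We identify $\R^n$ with $\{s=0\}$ and denote balls of $\R^{n+1}$ by $\B_r(P)$. Until the end of Lemma \ref{lem-remez} we fix $j\in J$ and work inside $\B^j=\B_{6\sqrt n}(j)$, where $\kappa^2\leq W\leq C\kappa^2$ by \eqref{h2}. For a real solution $v$ of \eqref{eq}, let
\begin{align*}
m_v(P,r)=\Big(\frac1{|\partial\B_r|}\int_{\partial\B_r(P)}v^2\Big)^{1/2}.
\end{align*}

We use the following standard facts; see \cite{GT}. Solutions in $L^2_{\rm loc}$ belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence to $C^1$, and obey the interior gradient estimate
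\begin{align}
|\nabla v(P)|\leq C(r^{-1}+r\kappa^2)\sup_{\B_r(P)}|v|.
\label{grad}
\end{align}
Since $W\geq0$, the Dirichlet problem with $H^1$ data is solvable, and the weak maximum principle holds. Finally, $\triangle(v^2)=2|\nabla v|^2+2Wv^2\geq0$, so comparison with the Poisson integral gives
\begin{align}
\sup_{\B_{r/2}(P)}|v|\leq Cm_v(P,r).
\label{sup}
\end{align}

The next lemma explains the shift by $4n\kappa^2$.

\begin{lemma}
Let $v\not\equiv0$ be a real solution of \eqref{eq} in $\B_{r_0}(P)\subset\B^j$. Then $m_v(P,r)$ and the frequency
\begin{align*}
\cN_v(P,r)=re^r\,\partial_r\log m_v(P,r)
\end{align*}
are positive and nondecreasing for $0<r<r_0$. In particular, for $0<\rho<r<r_0$,
\begin{align}
c\,\cN_v(P,\rho)\log\frac r\rho\leq\log\frac{m_v(P,r)}{m_v(P,\rho)}\leq\cN_v(P,r)\log\frac r\rho.
\label{freq}
\end{align}
\label{lem-freq}
\end{lemma}

\begin{proof}
Use coordinates $X\in\R^{n+1}$ centered at $P$, write $v_\nu$ for the radial derivative, and set
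\begin{align*}
h(r)=\int_{\partial\B_r}v^2,\qquad D(r)=\int_{\B_r}\big(|\nabla v|^2+Wv^2\big)=\int_{\partial\B_r}vv_\nu.
\end{align*}
Then $h'=\frac nrh+2D$. Thus $m_v$ is nondecreasing, and it is positive exactly on some interval $(r_*,r_0)$. On this interval $D>0$ and $\cN_v=re^rD/h$.

Let $W_1=W-V_2=V_1+4n\kappa^2$, and consider the Rellich field
\begin{align*}
Z=\big(|\nabla v|^2+W_1v^2\big)X-2(X\cdot\nabla v)\nabla v.
\end{align*}
By \eqref{eq},
\begin{align*}
\dv Z=(n-1)|\nabla v|^2+\big((n+1)W_1+X\cdot\nabla W_1\big)v^2-2V_2\,v\,X\cdot\nabla v.
\end{align*}
In $\B_r$ we have $|X|\leq r\leq6\sqrt n$, so \eqref{h2} gives
\begin{align*}
(n+1)W_1+X\cdot\nabla W_1-(n-1)W&=2W_1+X\cdot\nabla W_1-(n-1)V_2\\
&\geq(7n-1-6\sqrt n)\kappa^2\geq0
\end{align*}
and
\begin{align*}
|2V_2\,v\,X\cdot\nabla v|\leq2r\kappa|v||\nabla v|\leq r\big(|\nabla v|^2+Wv^2\big).
\end{align*}
Hence $\dv Z\geq(n-1-r)(|\nabla v|^2+Wv^2)$ in $\B_r$. Since $W_1\leq W$, the normal component of $Z$ on $\partial\B_r$ is at most $r(|\nabla v|^2+Wv^2-2v_\nu^2)$. The divergence theorem now gives, for almost every $r$,
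\begin{align*}
D'\geq\Big(\frac{n-1}r-1\Big)D+2\int_{\partial\B_r}v_\nu^2.
\end{align*}
Therefore the locally Lipschitz function $\log\cN_v$ satisfies
\begin{align*}
(\log\cN_v)'=\frac1r+1+\frac{D'}D-\frac nr-\frac{2D}h\geq\frac2D\int_{\partial\B_r}v_\nu^2-\frac{2D}h\geq0
\end{align*}
almost everywhere on $(r_*,r_0)$, by the Cauchy--Schwarz inequality.

If $r_*>0$, this monotonicity keeps $(\log m_v)'$ bounded as $r\downarrow r_*$, which contradicts $m_v(P,r_*)=0$. So $r_*=0$. Integrating $(\log m_v)'=e^{-r}\cN_v/r$ gives \eqref{freq} with $c=e^{-6\sqrt n}$.
\end{proof}

We next use the symmetry of $\Phi$ to control it by its trace.

\begin{lemma}
There is $\gamma=\gamma(n)\in(0,1)$ with the following property. Let $a\in\R^n$ and $\overline{\B_{10r}(a)}\subset\B^j$. If $|\Phi|\leq M$ in $\B_{10r}(a)$ and $|\phi|\leq S\leq M$ in $\mathcal B_{10r}(a)$, then
\begin{align*}
\sup_{\B_r(a)}|\Phi|\leq CS^\gamma M^{1-\gamma}.
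\end{align*}
\label{lem-trace}
\end{lemma}

\begin{proof}
Let $z$ solve \eqref{eq} in the half ball $\B_{10r}(a)\cap\{s>0\}$, with $z(x,s)=\phi(x)$ on its whole boundary. The maximum principle gives $|z|\leq S$. The function $\Phi-z$ vanishes on the flat part of the boundary, and $W$ is even in $s$. So the odd extension $w$ of $\Phi-z$ solves \eqref{eq} in $\B_{10r}(a)$. The solution $v=\Phi+w$ satisfies
\begin{align*}
v(x,s)=2\Phi(x,s)-z(x,s),\qquad v(x,-s)=z(x,s)\qquad\text{for } s>0.
\end{align*}
Thus $|v|\leq3M$ in the ball and $|v|\leq S$ in its lower half.

Let $P=(a,-r)$. Then $m_v(P,r)\leq S$ and $m_v(P,8r)\leq3M$. Unless $v\equiv0$ in $\B_{9r}(P)$, we may apply \eqref{freq} twice to get
\begin{align*}
\log\frac{m_v(P,4r)}{m_v(P,r)}\leq\cN_v(P,4r)\log4\leq\frac2c\log\frac{m_v(P,8r)}{m_v(P,4r)}.
\end{align*}
In either case $m_v(P,4r)\leq S^\gamma(3M)^{1-\gamma}$, with $\gamma=\frac c{c+2}$. By \eqref{sup}, we have $|v|\leq CS^\gamma M^{1-\gamma}$ in $\B_{2r}(P)\supset\B_r(a)$. The lemma follows because $\Phi$ is the even part of $v$.
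\end{proof}

Let $Q_0$ be the closure of $\Lambda_1(j)$, and suppose that $\phi\not\equiv0$ on $Q_0$. We write $m=m_\Phi$ and $\cN=\cN_\Phi$. Lemma \ref{lem-freq} applies to $\Phi$ at every center $y\in Q_0$, with $r_0=\frac{11}2\sqrt n$. We call a closed cube $Q\subset Q_0$ of diameter $d$ an \emph{$N$-cube} if
\begin{align}
\kappa d\leq N\qquad\text{and}\qquad\cN(y,4d)\leq N\quad\text{for all } y\in Q.
\label{Ncube}
\end{align}
Given an integer $K>4$, we divide $Q$ into $K^n$ congruent closed cubes, its \emph{children}. By monotonicity, every child of an $N$-cube is an $N$-cube. We fix one child containing a point where $|\phi|$ attains its maximum over $Q$, and call it the \emph{good child}.

\begin{lemma}
There is $K=K(n)$ such that, for every $N\geq1$, the good child $q$ of an $N$-cube $Q$ is an $\frac N2$-cube. If $N=1$ and $Q$ has diameter $d$, then also
\begin{align}
m(y,4d/K)\leq C|\phi(y)|\quad\text{for all } y\in q.
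\label{last}
\end{align}
\label{lem-child}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $K$. Let $a$ be the center of $Q$, and put
\begin{align*}
M=\sup_{\B_{2d}(a)}|\Phi|>0,\qquad S=\max_Q|\phi|=\max_q|\phi|,\qquad r=\frac d{20\sqrt n}.
\end{align*}
Then $\mathcal B_{10r}(a)\subset Q$. By \eqref{sup}, \eqref{freq} and Lemma \ref{lem-trace},
\begin{align*}
M\leq Cm(a,4d)\leq C(80\sqrt n)^Nm(a,r)\leq e^{CN}S^\gamma M^{1-\gamma}.
\end{align*}
Hence
\begin{align}
M\leq e^{CN}S.
\label{MS}
\end{align}
For $y\in q$ we have $m(y,d)\leq M$. Since $q\subset\B_{2d/K}(y)$, we also have $S\leq Cm(y,4d/K)$ by \eqref{sup}. So \eqref{freq} and \eqref{MS} give
\begin{align*}
c\,\cN(y,4d/K)\log\frac K4\leq\log\frac{m(y,d)}{m(y,4d/K)}\leq CN.
\end{align*}
For large $K$ this yields $\cN(y,4d/K)\leq\frac N2$. As $\kappa d/K\leq\frac N2$, the first assertion follows.

Let $N=1$. Then $\kappa d\leq1$ and $M\leq CS$, so \eqref{grad} gives $|\nabla\phi|\leq CS/d$ on $Q$. Thus $|\phi|\geq S-CS/K\geq S/2$ on $q$ for large $K$. Since $m(y,4d/K)\leq M\leq CS$, we obtain \eqref{last}.
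\end{proof}

With this $K$ fixed, we can pass to measurable sets.

\begin{lemma}
Let $N\geq\kappa$, and suppose that
\begin{align}
\|\Phi\|_{L^2(\B^j)}\leq e^N\|\phi\|_{L^2(\Lambda_1(j))}.
\label{doubling}
\end{align}
Then, for every measurable $E\subset\Lambda_1(j)$ with $|E|>0$,
\begin{align*}
\|\phi\|_{L^2(\Lambda_1(j))}\leq\Big(\frac2{|E|}\Big)^{CN}\|\phi\|_{L^2(E)}.
\end{align*}
\label{lem-remez}
\end{lemma}

\begin{proof}
We may assume that $\phi\not\equiv0$ on $Q_0$. For $y\in Q_0$, the estimate \eqref{sup} and the monotonicity of $m$ give
\begin{align}
\|\phi\|_{L^2(Q_0)}\leq Cm(y,4\sqrt n),\qquad m(y,5\sqrt n)\leq C\|\Phi\|_{L^2(\B^j)}.
\label{top}
\end{align}
By \eqref{doubling} and \eqref{freq}, it follows that $\cN(y,4\sqrt n)\leq CN$. Hence $Q_0$ is a $2^k$-cube for some integer $k\geq0$ with $2^k\leq CN$.

Put $\theta=|E|/2\leq\frac12$. By Chebyshev's inequality, the set
\begin{align*}
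F=\{y\in E:\ |\phi(y)|\leq\theta^{-1/2}\|\phi\|_{L^2(E)}\}
\end{align*}
has measure at least $\theta$. Call $|F\cap Q|/|Q|$ the \emph{density} of a cube $Q$. It is the average of the densities of the children of $Q$. So, with $\eta=\frac12K^{-n}$, at least one of the following holds:
\begin{itemize}
\item[(a)] the good child has at least half the density of $Q$;
\item[(b)] some child has at least $1+\eta$ times the density of $Q$.
\end{itemize}
Starting from $Q_0$, we move to the good child whenever (a) holds, and to a child as in (b) otherwise. We stop after $k+1$ moves of type (a). Divide the moves into stages $p=0,\dots,k$, each ending with its only move of type (a), and let $t_p$ be the number of moves in stage $p$.

Stage $p$ starts with density at least $2^{-p}\theta$, and a density never exceeds $1$. So every stage does end, and $(1+\eta)^{t_p-1}2^{-p}\theta\leq1$. That is,
\begin{align}
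t_p\leq C\Big(p+\log\frac1\theta\Big).
\label{length}
\end{align}

The last cube has positive density, so it contains a point $y\in F$. By Lemma \ref{lem-child}, each move in stage $p$ starts from a $2^{k-p}$-cube, and this cube contains $y$. If $d$ is its diameter, then \eqref{freq} gives
\begin{align*}
\log\frac{m(y,4d)}{m(y,4d/K)}\leq2^{k-p}\log K.
\end{align*}
We add these inequalities over all moves. The last move goes from a $1$-cube to its good child, so \eqref{last} applies to it. Together with \eqref{length}, this shows that $\phi(y)\neq0$ and
\begin{align*}
\log\frac{m(y,4\sqrt n)}{|\phi(y)|}\leq C+C\sum_{p=0}^k2^{k-p}\Big(p+\log\frac1\theta\Big)\leq CN\log\frac1\theta.
\end{align*}
By \eqref{top} and the definition of $F$, we get $\|\phi\|_{L^2(Q_0)}\leq C\theta^{-CN-\frac12}\|\phi\|_{L^2(E)}$. Since $N\geq1$ and $\theta\leq\frac12$, this is the assertion.
\end{proof}

It remains to sum over the unit cubes.

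\begin{proof}[Proof of Theorem \ref{th1}]
The balls $\B^j$ have bounded overlap and lie in $\{|s|<6\sqrt n\}$. By \eqref{growth},
\begin{align*}
\sum_{j\in J}\|\Phi\|^2_{L^2(\B^j)}\leq\frac14e^{2N}\|\phi\|^2_{L^2(\R^n)}
\end{align*}
for some $N$ with $\kappa\leq N\leq C\kappa$. So the cubes $\Lambda_1(j)$, $j\in J$, for which \eqref{doubling} fails carry at most a quarter of $\|\phi\|^2_{L^2(\R^n)}$. By \eqref{h3}, those for which it holds carry at least a quarter. We apply Lemma \ref{lem-remez} to each of the latter with $E=\Omega\cap\Lambda_1(j)$, and sum the squares. This gives
\begin{align}
\|\phi\|_{L^2(\R^n)}\leq\Big(\frac2{\delta_J}\Big)^{C\kappa}\|\phi\|_{L^2(\Omega)},\qquad\text{where }\ \delta_J=\inf_{j\in J}|\Omega\cap\Lambda_1(j)|.
\label{general}
\end{align}
By Lemma \ref{lem-loc}, we have $\kappa\leq C_A\lambda^{\frac{\beta_2}{2\beta_1}}$, and $|j|\leq C_A\lambda^{1/\beta_1}$ for $j\in J$. Since $\delta<\frac12$, the condition \eqref{sensor} then gives $2/\delta_J\leq(1/\delta)^{C_A\lambda^{\sigma/\beta_1}}$. Inserting these bounds in \eqref{general} proves \eqref{main}.
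\end{proof}

\section{Proof of the spectral inequality for bounded potentials}

The derivation of \eqref{general} used only $\kappa\geq1$ and \eqref{h1}--\eqref{h3}. It did not require the spectrum to be discrete, the set $J$ to be finite, or $\lambda$ to be positive.

\begin{proof}[Proof of Theorem \ref{th2}]
As before, we may assume that $\phi$ is real. Choose
\begin{align*}
\kappa=1+2C^0+\sqrt{|\lambda|},\qquad J=\mathbb Z^n,\qquad V_1=-C^0,\qquad V_2=V+C^0.
\end{align*}
Then \eqref{h1}--\eqref{h3} hold, and $2/\delta_J\leq\delta^{-2}$. The theorem follows from \eqref{general}.
\end{proof}

\end{document}
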